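\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  {\z@}{.5\baselineskip}{-.5em}{\normalfont\bfseries}}
\makeatother

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\divl}{\operatorname{div}_{\lambda}}
\newcommand{\divg}{\nabla\!\cdot\!}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wl}{w_\lambda}
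\newcommand{\ml}{\mu_\lambda}
\newcommand{\Hm}{\mathcal{H}^{d-1}}
\newcommand{\En}{\mathcal{E}}

\title[A short proof of the soft-confinement rate]
{A short proof of the soft-confinement rate for no-flux McKean--Vlasov dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seo, Kim, and Choi proved that quadratic confinement of strength $\lambda^{-1}$ approximates the no-flux McKean--Vlasov equation on a convex $C^3$ domain at the rate $\lambda^{1/4}$, for the density, its gradient, the flux, and the normal flux on the boundary. We give a short self-contained proof. The boundary-layer analysis is replaced by one inequality, which bounds the normal trace of a vector field by $2\lambda^{1/4}$ times the norm of its weighted divergence and its curl. Smoothness of the boundary is never used, so the theorem extends to every convex body. Without interaction, we also recover the uniform-in-time rate, with no need for a spectral gap of the penalized equation.
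\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A McKean--Vlasov equation governs the density of a large population of diffusing particles that feel an external field and one another. There are two standard ways to keep such particles in a prescribed set. One can reflect them at its boundary, which leads to a no-flux condition, or one can let them leave and pull them back with a strong force. Seo, Kim, and Choi \cite{SKC} recently found the sharp rate at which the second model approaches the first. The purpose of this note is to prove their estimate by a simpler argument.

Let $K\subset\Rd$ be a \emph{convex body}, that is, a compact convex set with nonempty interior. Its boundary $\Gamma$ is Lipschitz and has an outward unit normal $\vec n$ almost everywhere. Given an external potential $\Phi$ and an interaction kernel $W$, a probability density $\sigma$ generates the drift
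\[
  b[\sigma](x)=\nabla\Phi(x)+\int\nabla_xW(x,y)\,\sigma(y)\dd y .
\]
The no-flux problem is
\begin{equation}\label{eq:no-flux}
  \partial_t\rho=\divg J\ \text{ in }K,\qquad
  J\cdot\vec n=0\ \text{ on }\Gamma,\qquad
  J:=\nabla\rho+\rho\,b[\rho(t)],
\end{equation}
and the penalized problem is
\begin{equation}\label{eq:penalized}
  \partial_t\rho^\lambda
  =\divg\bigl(\nabla\rho^\lambda+\rho^\lambda\nabla U_\lambda
  +\rho^\lambda b[\rho^\lambda(t)]\bigr)\ \text{ in }\Rd,\qquad
  U_\lambda(x):=\frac{\dist(x,K)^2}{2\lambda}.
\end{equation}
On $K$, the flux in \eqref{eq:penalized} reduces to $J_K^\lambda:=\nabla\rho^\lambda+\rho^\lambda b[\rho^\lambda(t)]$.

\subsection{Main results}\label{subsec:results}

We assume that $\Phi\in C^2(\Rd)$, $\nabla\Phi\in C_b^1(\Rd;\Rd)$, and $W\in C_b^2(\Rd\times\Rd)$. Fix a probability density $\rho_0\in H^1(K)\cap L^\infty(K)$. Let $\rho$ solve \eqref{eq:no-flux} with datum $\rho_0$, and let $\rho^\lambda$ solve \eqref{eq:penalized} with the \emph{hard} datum $\rho_0\one_K$. Solutions are defined in Section~\ref{subsec:weak}.

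Fix also a nonnegative $H_0\in H^1(\Rd)\cap L^\infty(\Rd)$ equal to $\rho_0$ on $K$, for example a truncated Sobolev extension. Following \cite[Section~3.4]{SKC}, let $\bar\rho^\lambda$ solve \eqref{eq:penalized} with the \emph{auxiliary} datum $\kappa_\lambda H_0e^{-U_\lambda}$, where the constant $\kappa_\lambda$ makes the mass equal to one. Its flux on $K$ is denoted by $\bar J_K^\lambda$.

\begin{theorem}[The rate on bounded time intervals]\label{thm:main}
Let $K$ be any convex body and let $0<T<\infty$. There is a constant $C_T$ such that, for all $0<\lambda\le1$ and $0<\tau<T$,
\begin{gather}
  \sup_{0\le t\le T}\|\rho^\lambda(t)-\rho(t)\|_{L^2(K)}
  +\|\rho^\lambda-\rho\|_{L^2(0,T;H^1(K))}
  +\|J_K^\lambda-J\|_{L^2((0,T)\times K)}
  \le C_T\lambda^{1/4},\label{eq:rate}\\
  \|J_K^\lambda\cdot\vec n\|_{L^2(\tau,T;L^2(\Gamma))}
  \le C_T(1+\tau^{-1/2})\lambda^{1/4},\label{eq:trace-hard}\\
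  \|\bar J_K^\lambda\cdot\vec n\|_{L^2(0,T;L^2(\Gamma))}
  \le C_T\lambda^{1/4}.\label{eq:trace-aux}
\end{gather}
\end{theorem}

For $\Gamma\in C^3$, symmetric $W$, and small $\lambda$, this is \cite[Theorem~1.1]{SKC}. The present statement also covers boxes and simplices. The exponent in \eqref{eq:rate} cannot be improved, by \cite[Section~3.6]{SKC}. We will see that $J_K^\lambda$ and $\bar J_K^\lambda$ belong to $H^1(K)$ at almost every time. Their boundary values are therefore ordinary Sobolev traces, whose normal components agree, by Green's formula, with the weak normal traces used in \cite{SKC}.

The same estimates lead quickly to the long-time result \cite[Theorem~1.3]{SKC}, again on any convex body.

\begin{theorem}[The rate for all times in the linear case]\label{thm:linear}
If $W\equiv0$, there is a constant $C$ such that, for all $0<\lambda\le1$ and $s\ge0$,
\begin{align*}
  &\|\rho^\lambda(s)-\rho(s)\|_{L^2(K)}
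  +\|\rho^\lambda(s)-\rho(s)\one_K\|_{L^1(\Rd)}\\
  &\qquad+\|\rho^\lambda-\rho\|_{L^2(s,s+1;H^1(K))}
  +\|J_K^\lambda-J\|_{L^2((s,s+1)\times K)}\le C\lambda^{1/4}.
\end{align*}
\end{theorem}

For general $W$ this fails, as a counterexample in \cite{SKC} shows. We do not revisit that example or the lower bounds.

\subsection{Ideas of the proofs}\label{subsec:ideas}

\paragraph{The normal flux.}
The difficulty in Theorem~\ref{thm:main} is to show that little flux crosses $\Gamma$. In \cite{SKC} this is done by rewriting the equation in collar coordinates, estimating second tangential derivatives by difference quotients in charts, proving a transmission lemma that identifies the normal trace, and integrating the equation across the exterior layer. We replace these four steps by an inequality for arbitrary vector fields.

Put $h=e^{U_\lambda}\rho^\lambda$ and $F=\nabla h+hb$. Then \eqref{eq:penalized} reads $\partial_th=\divl F$, where $\divl G:=\divg G-\nabla U_\lambda\cdot G$. For a compactly supported field $G$, two integrations by parts in $\Rd$ give the Bochner identity
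\begin{equation}\label{eq:bochner}
  \int_{\Rd}\bigl(|\nabla G|^2+G\cdot\nabla^2U_\lambda\,G\bigr)e^{-U_\lambda}\dd x
  =\int_{\Rd}\bigl((\divl G)^2+|\curl G|^2\bigr)e^{-U_\lambda}\dd x .
\end{equation}
Convexity gives $\nabla^2U_\lambda\ge\lambda^{-1}\vec n\otimes\vec n$ outside $K$. The left side thus controls $|\nabla G|^2+\lambda^{-1}(G\cdot\vec n)^2$, which is exactly what the trace inequality on a normal segment of length $\sqrt\lambda$ requires. We apply this to a cutoff of $F$ itself. The weighted divergence of $F$ is $\partial_th$, and its curl contains no second derivative of $h$. Only a bound on $\partial_th$ is then missing.

\paragraph{Time regularity and comparison.}
Such a bound is obtained in \cite{SKC} from a Galerkin scheme and a separate lemma on the time derivative of the drift. Here it comes from differentiating the squared norm of a time average of $F$, using only that the nonlinearity is locally Lipschitz in the weighted $L^2$ space.

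The final step follows the plan of \cite{SKC}: compare $\rho^\lambda$ with $\bar\rho^\lambda$ on $\Rd$, and $\bar\rho^\lambda$ with $\rho$ on $K$. One energy lemma serves for both comparisons. For the mass outside $K$, the bound $O(\lambda^{1/4})$ given by Cauchy--Schwarz is enough. This removes the Gaussian supersolution that \cite{SKC} imports from \cite{SCK}.

\paragraph{The linear problem.}
If $W\equiv0$, the maximum principle keeps the weighted norm of $h$ bounded. The flux estimate can then be restarted on each unit time interval, and this suffices for the dissipative comparison on $K$ devised in \cite[Lemma~4.3]{SKC}. The $\lambda$-uniform Poincar\'e inequality and the second auxiliary datum of \cite[Section~4]{SKC} are not needed.

\subsection{Background and related work}\label{subsec:background}

The only earlier proof of Theorem~\ref{thm:main} known to us is the one in \cite{SKC}, for $C^3$ boundaries. Convergence of densities and fluxes for this penalty is due to Seo, Choi, and Kim \cite{SCK}. Before that, Alasio, Bruna, and Carrillo \cite{ABC} derived no-flux conditions from strong confinement by weighted $L^2$ estimates, and Alexander and Kim \cite{AK} obtained uniform error bounds for local equations with a cubic penalty. Rates for the paths of penalized diffusions are given by S{\l}omi\'nski \cite{Slominski}. The diffuse domain method \cite{BES} is a related approximation in which $\one_K$ is also replaced by a weight.

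Identity \eqref{eq:bochner} is classical. For gradient fields it is the integrated $\Gamma_2$ formula of Bakry and \'Emery \cite{BE}, and its unweighted version with boundary terms underlies $H^2$ regularity on convex domains \cite[Chapter~3]{Grisvard}. Its combination with Moreau--Yosida penalization is also known: Da Prato and Lunardi \cite{DPL04,DPL15} and Barbu, Da Prato, and Tubaro \cite{BDPT} use it to bound second derivatives of solutions of linear elliptic equations uniformly in the penalty, and then pass to a Neumann problem. In particular, the term with the Hessian of the penalty appears in \cite[Lemma~4.1]{BDPT}, and the formula for that Hessian in \cite[(1.9)]{BDPT}. What we add is to turn this term into a quantitative trace bound and to apply it to the flux, which is not a gradient. The time averages in Section~\ref{subsec:time} are the usual Steklov averages \cite{LSU}.

\paragraph{Organization.}
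Section~\ref{sec:setting} fixes notation and proves the energy lemma. Theorems~\ref{thm:main} and~\ref{thm:linear} are proved in Sections~\ref{sec:main} and~\ref{sec:linear}. Appendix~\ref{app:wp} contains the routine proof of well-posedness, so that no result of \cite{SKC} or \cite{SCK} is used.

\section{Setting and preliminaries}\label{sec:setting}

\subsection{Notation and convex geometry}

For $0<\lambda\le1$, put $\wl=e^{-U_\lambda}$ and $\dd\ml=\wl\dd x$, so that $\wl=1$ on $K$. To treat both equations at once, we also put $w_0=\one_K$ and let $\mu_0$ be Lebesgue measure on the interior of $K$. The inner product and norm of $L^2(\ml)$ are written $(\cdot,\cdot)_\lambda$ and $\|\cdot\|_\lambda$. The space $H^1(\ml)$ has squared norm $\|v\|_\lambda^2+\|\nabla v\|_\lambda^2$, and $H^1(\mu_0)=H^1(K)$. Constants $C$ never depend on $\lambda$.

Let $B=\|\nabla\Phi\|_\infty+\|\nabla_xW\|_\infty$. For probability densities $\sigma$ and $\sigma'$, the drift $b[\sigma]$ is the gradient of a $C^2$ function, and
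\begin{equation}\label{eq:drift}
  \|b[\sigma]\|_\infty\le B,\qquad
  \|b[\sigma]-b[\sigma']\|_\infty\le B\|\sigma-\sigma'\|_{L^1(\Rd)} .
\end{equation}

The function $\dist=\dist(\cdot,K)$ is convex, the nearest-point projection $\proj_K$ is $1$-Lipschitz, and $\lambda\nabla U_\lambda(x)=x-\proj_Kx$. On $K^c$ we write $\vec n=\nabla\dist$, a locally Lipschitz unit field. If the normal exists at $y\in\Gamma$ and $x=y+s\vec n(y)$ with $s>0$, then $\proj_Kx=y$, $\dist(x)=s$, and $\vec n(x)=\vec n(y)$.

\begin{lemma}\label{lem:geometry}
We have $\ml(K^c)\le C\sqrt\lambda$. Moreover, every Borel function $\phi\ge0$ satisfies
\begin{equation}\label{eq:rays}
  \int_\Gamma\int_0^\infty\phi(y+s\vec n(y))\dd s\dd\Hm(y)\le\int_{K^c}\phi\dd x .
\end{equation}
\end{lemma}

\begin{proof}
By Steiner's formula, the volume $V(s)$ of $\{0<\dist\le s\}$ is a polynomial in $s$ vanishing at $0$. Hence $\ml(K^c)=\int_0^\infty V(\sqrt\lambda\,r)\,re^{-r^2/2}\dd r\le C\sqrt\lambda$.

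If $S\subset\{\dist=s\}$ is Borel, the set $\{y\in\Gamma:y+s\vec n(y)\in S\}$ lies in $\proj_K(S)$, so its $\Hm$-measure is at most $\Hm(S)$. Thus $\int_\Gamma\phi(y+s\vec n(y))\dd\Hm\le\int_{\{\dist=s\}}\phi\dd\Hm$. Integrate in $s$ and use the coarea formula.
\end{proof}

\subsection{Weak formulations}\label{subsec:weak}

For $0\le\lambda\le1$, let $X_\lambda(T)$ be the space of $z\in L^2(0,T;H^1(\ml))$ with $\partial_tz\in L^2(0,T;H^1(\ml)')$. By the Lions--Magenes lemma, such a function is continuous with values in $L^2(\ml)$, and $\|z\|_\lambda^2$ is absolutely continuous with derivative $2\langle\partial_tz,z\rangle$. We measure it in the norm
\[
  \En_\lambda(z):=\sup_{0\le t\le T}\|z(t)\|_\lambda+\|z\|_{L^2(0,T;H^1(\ml))}.
\]

\begin{definition}\label{def:solution}
Let $0\le\lambda\le1$. A \emph{$\lambda$-solution} is a function $h$, belonging to $X_\lambda(T)$ for every $T$, such that each $h(t)\wl$ is a probability density and, for almost every $t$ and all $\varphi\in H^1(\ml)$,
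\begin{equation}\label{eq:weak}
  \langle\partial_th,\varphi\rangle=-(F,\nabla\varphi)_\lambda,\qquad
  F:=\nabla h+N(h),\qquad N(h):=h\,b[h\wl].
\end{equation}
\end{definition}

For $\lambda=0$, this is the variational form of \eqref{eq:no-flux}. For $\lambda>0$, it is the weak form of \eqref{eq:penalized} for $\rho^\lambda=h\wl$, and on $K$ we have $h=\rho^\lambda$ and $F=J_K^\lambda$. Cutoff and mollification show that $C_c^\infty(\Rd)$ is dense in $H^1(\ml)$, so these are the solutions considered in \cite[Section~2.2]{SKC}. They exist and are unique; see Appendix~\ref{app:wp}.

\subsection{Basic weighted estimates}

\begin{lemma}\label{lem:energy}
Let $0\le\lambda\le1$, $A\ge0$, and $r\in L^2(0,T)$. If $z\in X_\lambda(T)$ satisfies
\[
  \langle\partial_tz,z\rangle+\|\nabla z\|_\lambda^2
  \le\bigl(A\|z\|_\lambda+r\bigr)\|z\|_{H^1(\ml)}
  \quad\text{for a.e. }t,
\]
then $\En_\lambda(z)\le C(\|z(0)\|_\lambda+\|r\|_{L^2(0,T)})$, where $C$ depends only on upper bounds for $A$ and $T$.
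\end{lemma}

\begin{proof}
Young's inequality gives $\frac{\mathrm d}{\mathrm dt}\|z\|_\lambda^2+\|z\|_{H^1(\ml)}^2\le2(1+A^2)\|z\|_\lambda^2+2r^2$. Apply Gr\"onwall's lemma.
\end{proof}

If $f\wl$ and $g\wl$ are probability densities, then \eqref{eq:drift}, Cauchy--Schwarz, and $\ml(\Rd)\le C$ give
\begin{equation}\label{eq:lipschitz}
  \|N(f)-N(g)\|_\lambda
  \le B\|f-g\|_\lambda+B\|g\|_\lambda\|f-g\|_{L^1(\ml)}
  \le C(1+\|g\|_\lambda)\|f-g\|_\lambda .
\end{equation}

\begin{corollary}\label{cor:basic}
Let $h$ and $\bar h$ be $\lambda$-solutions with $\|h(0)\|_\lambda\le R$. With $C=C(T,K,B,R)$,
\begin{gather}
  \En_\lambda(h)+\|F\|_{L^2(0,T;L^2(\ml))}\le C,\label{eq:apriori}\\
  \sup_{0\le t\le T}\int_{K^c}h(t)\dd\ml\le C\lambda^{1/4},\label{eq:exterior}\\
  \En_\lambda(h-\bar h)\le C\|h(0)-\bar h(0)\|_\lambda .\label{eq:stability}
\end{gather}
\end{corollary}

\begin{proof}
Since $\|N(h)\|_\lambda\le B\|h\|_\lambda$, Lemma~\ref{lem:energy} with $z=h$ and $r=0$ gives \eqref{eq:apriori}. The integral in \eqref{eq:exterior} is at most $\ml(K^c)^{1/2}\|h(t)\|_\lambda$. Finally, by \eqref{eq:lipschitz} and \eqref{eq:apriori}, Lemma~\ref{lem:energy} applies to $z=h-\bar h$ with $r=0$.
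\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section $0<\lambda\le1$. We first prove the trace inequality and the bound on $\partial_th$. Together they control the normal flux, and the theorem then follows from Lemma~\ref{lem:energy}.

\subsection{A weighted div--curl trace inequality}\label{subsec:trace}

For a vector field $G$, write
\[
  \divl G=\wl^{-1}\divg(\wl G)=\divg G-\nabla U_\lambda\cdot G,\qquad
  \curl G=(\partial_iG_j-\partial_jG_i)_{i<j},
\]
and $|\nabla G|^2=\sum_{i,j}(\partial_iG_j)^2$.

\begin{proposition}\label{prop:trace}
Every compactly supported $G\in H^1(\Rd;\Rd)$ satisfies
\begin{equation}\label{eq:div-curl}
  \|G\cdot\vec n\|_{L^2(\Gamma)}^2
  \le4\sqrt\lambda\,\bigl(\|\divl G\|_\lambda^2+\|\curl G\|_\lambda^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Both sides converge under mollification, so we may assume $G\in C_c^\infty$. Let $L_if=\partial_if-f\partial_iU_\lambda$. Then $(L_if,g)_\lambda=-(f,\partial_ig)_\lambda$ for compactly supported Lipschitz $f$ and $g$. Since $\nabla U_\lambda$ is Lipschitz, so is $L_jG_j$, and $\partial_iL_jG_j=L_j\partial_iG_j-(\partial_i\partial_jU_\lambda)G_j$ almost everywhere. Therefore
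\begin{align*}
  \|\divl G\|_\lambda^2
  =\sum_{i,j}(L_iG_i,L_jG_j)_\lambda
  &=-\sum_{i,j}(G_i,\partial_iL_jG_j)_\lambda\\
  &=\sum_{i,j}(\partial_jG_i,\partial_iG_j)_\lambda+(G,\nabla^2U_\lambda\,G)_\lambda .
\end{align*}
As $\sum_{i,j}\partial_jG_i\,\partial_iG_j=|\nabla G|^2-|\curl G|^2$, this is \eqref{eq:bochner}. The Hessian of $U_\lambda$ vanishes almost everywhere on $K$. Almost everywhere on $K^c$, convexity of $\dist$ gives
\[
  \lambda\nabla^2U_\lambda=\vec n\otimes\vec n+\dist\,\nabla^2\dist\ \ge\ \vec n\otimes\vec n .
\]
Hence the function $\phi:=\bigl(\lambda^{-1}(G\cdot\vec n)^2+|\nabla G|^2\bigr)\wl$ satisfies
\begin{equation}\label{eq:phi}
  \int_{K^c}\phi\dd x\le\|\divl G\|_\lambda^2+\|\curl G\|_\lambda^2 .
\end{equation}

Now fix $y\in\Gamma$ where the normal exists, and let $f(s)=G(y+s\vec n(y))\cdot\vec n(y)$. For $0<s<\sqrt\lambda$ we have $f(0)^2\le2f(s)^2+2\sqrt\lambda\int_0^{\sqrt\lambda}|f'|^2$. On this segment $|f'|\le|\nabla G|$ and $\wl\ge e^{-1/2}\ge\frac12$. Averaging over $s$, we obtain
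\[
  (G\cdot\vec n)(y)^2
  \le2\sqrt\lambda\int_0^{\sqrt\lambda}\bigl(\lambda^{-1}f^2+|f'|^2\bigr)\dd s
  \le4\sqrt\lambda\int_0^\infty\phi(y+s\vec n(y))\dd s .
\]
Integrate over $\Gamma$ and use \eqref{eq:rays} and \eqref{eq:phi}.
\end{proof}

\subsection{Time regularity}\label{subsec:time}

\begin{lemma}\label{lem:time}
Let $h$ be a $\lambda$-solution with $\|h(0)\|_\lambda\le R$. With $C=C(T,K,B,R)$,
\[
  \int_\tau^T\|\partial_th\|_\lambda^2\dd t\le C(1+\tau^{-1})\qquad(0<\tau<T).
\]
If $\|h(0)\|_{H^1(\ml)}\le R$, then also $\int_0^T\|\partial_th\|_\lambda^2\dd t\le C$.
\end{lemma}

\begin{proof}
We use \eqref{eq:apriori} on $[0,T+1]$. For $0<\delta\le1$ and $0\le t\le T$, set
\[
  q_\delta(t)=\frac{h(t+\delta)-h(t)}\delta,\qquad
  F_\delta(t)=\frac1\delta\int_t^{t+\delta}F(s)\dd s .
\]
Jensen's inequality gives $\int_0^T\|F_\delta\|_\lambda^2\dd t\le C$. Integrating \eqref{eq:weak} over $(t,t+\delta)$ gives $(F_\delta,\nabla\varphi)_\lambda=-(q_\delta,\varphi)_\lambda$, and for almost every $t$ we may take $\varphi=q_\delta(t)\in H^1(\ml)$. The curve $F_\delta$ is absolutely continuous in $L^2(\ml)$, with
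\[
  \partial_tF_\delta=\nabla q_\delta+\frac{N(h(t+\delta))-N(h(t))}\delta .
\]
By \eqref{eq:lipschitz}, the last term has norm at most $C\|q_\delta\|_\lambda$. Consequently,
\[
  \frac{\mathrm d}{\mathrm dt}\|F_\delta\|_\lambda^2
  \le-2\|q_\delta\|_\lambda^2+C\|F_\delta\|_\lambda\|q_\delta\|_\lambda
  \le-\|q_\delta\|_\lambda^2+C\|F_\delta\|_\lambda^2 ,
\]
and so
\begin{equation}\label{eq:quotient}
  \int_s^T\|q_\delta\|_\lambda^2\dd t\le\|F_\delta(s)\|_\lambda^2+C\qquad(0\le s\le T).
\end{equation}
Averaging over $s\in(0,\tau)$ yields $\int_\tau^T\|q_\delta\|_\lambda^2\dd t\le C(1+\tau^{-1})$. As $\delta\downarrow0$, we have $q_\delta\to\partial_th$ in distributions, and the first claim follows by weak compactness.

For the second claim, we take $s=0$ in \eqref{eq:quotient} and bound $\|F_\delta(0)\|_\lambda$. Testing \eqref{eq:weak} with $h-h(0)$ gives
\[
  0\le\tfrac12\|h(\delta)-h(0)\|_\lambda^2
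  =\int_0^\delta\bigl(F,\,N(h)+\nabla h(0)-F\bigr)_\lambda\dd t .
\]
By the Jensen and Cauchy--Schwarz inequalities, it follows that
\[
  \|F_\delta(0)\|_\lambda^2\le\frac1\delta\int_0^\delta\|F\|_\lambda^2\dd t
  \le\frac1\delta\int_0^\delta\|N(h)+\nabla h(0)\|_\lambda^2\dd t\le C.\qedhere
\]
\end{proof}

\subsection{The normal flux}

\begin{proposition}\label{prop:flux}
Let $h$ be a $\lambda$-solution with $\|h(0)\|_\lambda\le R$. For almost every $t$, we have $F(t)\in H^1_{\mathrm{loc}}(\Rd;\Rd)$ and
\begin{equation}\label{eq:green}
  \int_K\varphi\,\partial_th\dd x+\int_KF\cdot\nabla\varphi\dd x
  =\int_\Gamma\varphi\,F\cdot\vec n\dd\Hm
  \qquad\text{for all }\varphi\in H^1(K).
\end{equation}
With $C=C(T,K,B,R)$,
\begin{equation}\label{eq:flux}
  \int_\tau^T\|F\cdot\vec n\|_{L^2(\Gamma)}^2\dd t\le C(1+\tau^{-1})\sqrt\lambda
  \qquad(0<\tau<T).
\end{equation}
If $\|h(0)\|_{H^1(\ml)}\le R$, the integral over $(0,T)$ is at most $C\sqrt\lambda$.
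\end{proposition}

\begin{proof}
By Lemma~\ref{lem:time} and \eqref{eq:weak}, at almost every time $h\in H^1(\ml)$ and $\divl F=\partial_th\in L^2(\ml)$. Fix such a time and write $b=b[h\wl]$. Then
\[
  \Delta h=\partial_th+\nabla U_\lambda\cdot F-\divg(hb)\in L^2_{\mathrm{loc}}(\Rd).
\]
For $\zeta\in C_c^\infty(\Rd)$, both $\zeta h$ and $\Delta(\zeta h)$ thus lie in $L^2(\Rd)$, and the Fourier transform gives $\zeta h\in H^2(\Rd)$. Hence $F\in H^1_{\mathrm{loc}}$; no uniformity in $\lambda$ is needed here. Since $\divg F=\partial_th$ in $K$, \eqref{eq:green} is Green's formula on a Lipschitz domain.

Both $\nabla h$ and $b$ are gradients, so $\partial_iF_j-\partial_jF_i=b_j\partial_ih-b_i\partial_jh$ and $|\curl F|\le B|\nabla h|$. Choose $\chi\in C_c^\infty(\Rd)$ with $\chi=1$ near $K$, $0\le\chi\le1$, and $|\nabla\chi|\le1$. Then
\[
  |\divl(\chi F)|\le|\partial_th|+|F|,\qquad
  |\curl(\chi F)|\le B|\nabla h|+|F| .
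\]
Proposition~\ref{prop:trace} with $G=\chi F$ gives
\[
  \|F\cdot\vec n\|_{L^2(\Gamma)}^2
  \le C\sqrt\lambda\,\bigl(\|\partial_th\|_\lambda^2+\|h\|_{H^1(\ml)}^2\bigr).
\]
Integrate in time, using Lemma~\ref{lem:time} and \eqref{eq:apriori}.
\end{proof}

\subsection{Comparison and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\rho^\lambda/\wl$ and $\bar h=\bar\rho^\lambda/\wl$, so that $h(0)=\rho_0\one_K$ and $\bar h(0)=\kappa_\lambda H_0$. Since $\kappa_\lambda^{-1}=1+\int_{K^c}H_0\dd\ml$, Lemma~\ref{lem:geometry} gives $0\le1-\kappa_\lambda\le C\sqrt\lambda$.

\emph{Boundary estimates.} Both $\|h(0)\|_\lambda$ and $\|\bar h(0)\|_{H^1(\ml)}$ are at most $R:=\|H_0\|_{H^1(\Rd)}$. Proposition~\ref{prop:flux}, applied to $h$ and to $\bar h$, gives \eqref{eq:trace-hard} and \eqref{eq:trace-aux}.

\emph{Comparison on $\Rd$.} By \eqref{eq:stability},
\begin{equation}\label{eq:hard-aux}
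  \En_\lambda(h-\bar h)
  \le C\bigl((1-\kappa_\lambda)\|\rho_0\|_{L^2(K)}+\|H_0\|_\infty\,\ml(K^c)^{1/2}\bigr)
  \le C\lambda^{1/4}.
\end{equation}

\emph{Comparison on $K$.} Let $g$ be either $h$ or $\bar h$. On $K$,
\[
  N(g)-\rho\,b[\rho]=(g-\rho)\,b[\rho]+g\,\bigl(b[g\wl]-b[\rho]\bigr).
\]
By \eqref{eq:exterior}, $\|g\wl-\rho\one_K\|_{L^1(\Rd)}\le C(\|g-\rho\|_{L^2(K)}+\lambda^{1/4})$. With \eqref{eq:drift} and \eqref{eq:apriori}, this gives
\begin{equation}\label{eq:mismatch}
  \|N(g)-\rho\,b[\rho]\|_{L^2(K)}\le C\bigl(\|g-\rho\|_{L^2(K)}+\lambda^{1/4}\bigr)
  \qquad(0\le t\le T).
\end{equation}
The function $z=\bar h|_K-\rho$ belongs to $X_0(T)$ by Lemma~\ref{lem:time}. Subtract the equation for $\rho$ from \eqref{eq:green} for $\bar h$, and take $\varphi=z$. By \eqref{eq:mismatch} and the trace inequality $\|z\|_{L^2(\Gamma)}\le C\|z\|_{H^1(K)}$,
\[
  \langle\partial_tz,z\rangle+\|\nabla z\|_{L^2(K)}^2
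  \le C\bigl(\|z\|_{L^2(K)}+\lambda^{1/4}
  +\|\bar J_K^\lambda\cdot\vec n\|_{L^2(\Gamma)}\bigr)\|z\|_{H^1(K)} .
\]
Since $z(0)=(\kappa_\lambda-1)\rho_0$, Lemma~\ref{lem:energy} for $\mu_0$ and \eqref{eq:trace-aux} give $\En_0(z)\le C\lambda^{1/4}$. Therefore, by \eqref{eq:hard-aux},
\[
  \En_0(\rho^\lambda|_K-\rho)\le\En_\lambda(h-\bar h)+\En_0(z)\le C\lambda^{1/4}.
\]
This bounds the first two terms of \eqref{eq:rate}. The third follows from \eqref{eq:mismatch} with $g=h$, because $J_K^\lambda-J=\nabla(h-\rho)+N(h)-\rho\,b[\rho]$ on $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}

Now $W\equiv0$, so the equations are linear with drift $\nabla\Phi$. Constants in this section do not depend on time.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\emph{Restarting the flux estimate.} Let $h=\rho^\lambda/\wl$ and $M=\|\rho_0e^\Phi\|_{L^\infty(K)}$. Since $\Phi$ is Lipschitz and $\wl\le w_1$, the function $e^{-\Phi}$ is bounded in $H^1(\ml)$ uniformly in $\lambda$. Its flux vanishes, so $Me^{-\Phi}-h$ solves the linear equation with a nonnegative datum. By Appendix~\ref{app:wp} it stays nonnegative. Thus $\|h(t)\|_\lambda\le C$ for all $t\ge0$, and
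\[
  m(t):=\int_{K^c}\rho^\lambda(t)\dd x\le\ml(K^c)^{1/2}\|h(t)\|_\lambda\le C\lambda^{1/4}.
\]
Applying \eqref{eq:flux} to $h(s-1+\cdot)$ with $\tau=1$ and $T=2$, we get
\begin{equation}\label{eq:windows}
  \int_s^{s+1}\|J_K^\lambda\cdot\vec n\|_{L^2(\Gamma)}^2\dd t\le C\sqrt\lambda\qquad(s\ge1).
\end{equation}

\emph{Dissipation on $K$.} Put $v=e^\Phi(\rho^\lambda-\rho)$ on $K$ and $E(t)=\int_Kv^2e^{-\Phi}\dd x$. Then $J_K^\lambda-J=e^{-\Phi}\nabla v$. For almost every $t\ge1$, \eqref{eq:green} and the equation for $\rho$ give
\[
  \tfrac12E'+\int_K|\nabla v|^2e^{-\Phi}\dd x=\int_\Gamma v\,J_K^\lambda\cdot\vec n\dd\Hm .
\]
Since $\int_Kve^{-\Phi}\dd x=-m$, the Poincar\'e inequality on $K$ gives $\|v\|_{H^1(K)}^2\le C\int_K|\nabla v|^2e^{-\Phi}\dd x+Cm^2$. By the trace and Young inequalities, there is therefore $c>0$ such that
\begin{equation}\label{eq:dissipation}
  E'+cE+c\|v\|_{H^1(K)}^2\le f:=C\bigl(\sqrt\lambda+\|J_K^\lambda\cdot\vec n\|_{L^2(\Gamma)}^2\bigr).
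\end{equation}
Theorem~\ref{thm:main} gives $E(1)\le C\sqrt\lambda$. Using \eqref{eq:windows} on successive unit intervals and summing a geometric series, we obtain
\[
  E(s)\le E(1)+\int_1^se^{-c(s-t)}f(t)\dd t\le C\sqrt\lambda\qquad(s\ge1).
\]
Integrating \eqref{eq:dissipation} then gives $\int_s^{s+1}\|v\|_{H^1(K)}^2\dd t\le C\sqrt\lambda$. This proves the three estimates on $K$ for $s\ge1$, and Theorem~\ref{thm:main} with $T=2$ covers $s\le1$. Finally, the $L^1(\Rd)$ error is at most $|K|^{1/2}\|\rho^\lambda(s)-\rho(s)\|_{L^2(K)}+m(s)$.
\end{proof}

\appendix

\section{Well-posedness}\label{app:wp}

For $C^2$ boundaries, existence and uniqueness are proved in \cite{SCK} and quoted in \cite{SKC}. The following standard argument covers every convex body. Fix $0\le\lambda\le1$, $T<\infty$, and $h_0\in L^2(\ml)$.

We use Lions' theorem \cite[Theorem~10.9]{Brezis}. Let $V\subset H\subset V'$ be a Gelfand triple of separable Hilbert spaces. Let $a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $V$, measurable in $t$, with $a(t;v,v)\ge\alpha\|v\|_V^2-C\|v\|_H^2$ for some $\alpha>0$. Then, for each datum in $H$, the equation $\partial_th+a(t;h,\cdot)=0$ has exactly one solution in $L^2(0,T;V)\cap H^1(0,T;V')$.

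Let $\mathcal S$ be the closed subset of $C([0,T];L^1(\Rd))$ consisting of curves of probability densities. For $\sigma\in\mathcal S$, the theorem gives a unique $h^\sigma\in X_\lambda(T)$ with $h^\sigma(0)=h_0$ and
\[
  \langle\partial_th^\sigma,\varphi\rangle
  =-\bigl(\nabla h^\sigma+h^\sigma b[\sigma(t)],\nabla\varphi\bigr)_\lambda
  \qquad\text{for all }\varphi\in H^1(\ml).
\]
The choice $\varphi=1$ shows that mass is conserved. Testing with the negative part gives $\frac{\mathrm d}{\mathrm dt}\|(h^\sigma)^-\|_\lambda^2\le B^2\|(h^\sigma)^-\|_\lambda^2$, so $h_0\ge0$ implies $h^\sigma\ge0$. This is the maximum principle used in Section~\ref{sec:linear}.

If $h_0\wl$ is a probability density, then $\sigma\mapsto h^\sigma\wl$ thus maps $\mathcal S$ into itself. Lemma~\ref{lem:energy} bounds $\En_\lambda(h^\sigma)$ independently of $\sigma$. By \eqref{eq:drift}, the same lemma applies on $[0,t]$ to $z=h^\sigma-h^{\sigma'}$ with $r=C\|\sigma-\sigma'\|_{L^1}$, and gives
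\[
  \|z(t)\wl\|_{L^1}^2\le C\|z(t)\|_\lambda^2\le C\int_0^t\|\sigma(s)-\sigma'(s)\|_{L^1}^2\dd s .
\]
The $k$th iterate of the map has Lipschitz constant at most $((CT)^k/k!)^{1/2}$, so the map has exactly one fixed point. Since $T$ is arbitrary, there is a unique $\lambda$-solution with datum $h_0$.

\section*{Disclosure of AI use}

The arguments and the text of this note were produced by a large language model. They have not been refereed or formally verified.

\end{document}
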